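# The Decidability Frontier of Linear-Time Verification for Data-Aware Processes Modulo Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data-aware processes modulo theories (DMTs) manipulate typed variables and query a read-only database. Their LTL$_f$ verification is known to be decidable under several sufficient conditions, obtained through model completions and finite data histories. We replace the conditions on datatypes and schemas by an exact classification. First, for every locally finite datatype theory in this framework, verification is decidable if and only if the key functions of the database are acyclic, in a sense defined by algebraic closure. Keys may have any arity, and neither tameness nor a model completion of the combined theory is needed. Second, for datatypes with unary functions, local finiteness is necessary once database relations are available. Third, we determine exactly which linear constraints can be added to order comparisons. Finally, we show that without database relations local finiteness is not necessary: some theory has quantifier elimination and infinite data histories, and yet all its verification tasks are decidable.

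## 1 Introduction

Business processes, planning domains and database-driven services all combine a finite control with data from infinite domains. Gianola, Montali and Winkler (2024), henceforth GMW, model such systems as DMTs. Their main result is that LTL$_f$ verification is semi-decidable, and is decidable when the process has a *finite data history*. They establish this property for (I) acyclic schemas with unary keys, (II) such schemas with rational order comparisons, provided that the signature is *tame*, so that no key takes a number as argument, (III) locally finite theories with a model completion, and (IV) processes of bounded lookback.

Criteria I–III restrict only the data. They leave open which of these restrictions are needed.

**Example 1.** A shipping process compares rational weights and integer fees. Its database has the keys $\mathsf{tariff}\colon \mathit{rat}\times\mathit{zone}\to\mathit{plan}$ and $\mathsf{fee}\colon\mathit{plan}\to\mathit{int}$. The first key is binary and reads a number, and the fees are ordered integers, so criteria I–III do not apply. We show that verification is decidable for all processes over this schema. It becomes undecidable if one adds a key $\mathit{int}\to\mathit{zone}$, or allows the guard $x=2y$ on weights.

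We make three contributions.

1. We classify the decidable combinations of a datatype theory and a set of keys (Thm. 5). The classification covers all locally finite theories and all theories with unary functions. Its positive half strictly extends criteria I–III.
2. We derive exact conditions for database schemas with order and linear arithmetic (Cors. 9 and 10).
3. It is natural to conjecture that local finiteness is necessary even when a process cannot add relations to the theory. We refute this (Thm. 11). The construction also answers a question of Hofmann and Ramyaa (2013) on pebble automata (Cor. 14).

Sec. 2 fixes the framework, Sec. 3 proves the classification, and Sec. 4 treats concrete classes. The longest proof is in the appendix.

**Related Work.** The closest results are those of GMW. Their later work on monitoring again uses criteria based on acyclicity, order constraints and local finiteness (Gianola, Montali and Winkler 2026). Geatti et al. (2023) give another sufficient condition, finite memory. Deciding reachability by amalgamation is due to Bojańczyk, Segoufin and Toruńczyk (2013); see also Calvanese et al. (2020). We combine that method with amalgamation over algebraically closed sets, as in the theory of generic expansions (P. Winkler 1975). Relational databases over ordered domains, including the integers, were treated by Segoufin and Toruńczyk (2011). It is well known that iterating uninterpreted functions causes undecidability (see Mathur, Madhusudan and Viswanathan 2019).

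Thm. 11 builds on traps for *deterministic* pebble automata (Cook and Rackoff 1980; Rollik 1980), from which we take the induction on pebbles and the substitution of gadgets into graphs. Passing repeatedly to finite-index subgroups with free quotients follows Olshanskii and Osin (2008). Our gadgets rely on a theorem of Olshanskii (2015), who used it to construct a highly transitive action of a free group in which all finitely generated subgroups of infinite index have finite orbits.

## 2 Framework

Signatures are multi-sorted. A *constraint* is an existentially quantified conjunction of literals. A DMT has finitely many variables, initialised by constants, and finitely many transitions. A transition is a constraint on the old and new values of the variables, and variables that it does not write keep their values. Properties are built from constraints using $\wedge,\vee,\mathsf X,\mathsf G,\mathsf U$. A *witness* is a finite run, in one model of the theory, that satisfies the property. The *verification task* asks whether a witness exists.

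Throughout, $\mathcal T$ is a theory in a finite signature $\Sigma$ that meets the assumptions of GMW.

**Assumptions ($\star$).** (a) Quantifier-free $\mathcal T$-satisfiability is decidable. (b) $\mathcal T$ has quantifier elimination (QE), or is universal and has a model completion.

We write $\mathcal T^*$ for $\mathcal T$ in the first case and for the model completion in the second. Thus $\mathcal T^*\supseteq\mathcal T$ has QE, and every model of $\mathcal T$ embeds in a model of $\mathcal T^*$. The theory is *locally finite* if each finite set of variables has only finitely many terms up to $\mathcal T$-equivalence. Equivalently, for each $n$ the $n$-generated substructures of its models have bounded size.

**Databases.** Uninterpreted sorts are counted among the sorts of $\Sigma$. Let $K$ be a finite set of new function symbols of positive arity, called *keys*.

**Definition 2.** $\mathrm{Ver}(\mathcal T,K)$ is the verification task in which the input may use $\Sigma$, $K$, and any new relation and constant symbols. Its models are all expansions of models of $\mathcal T$.

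We may restrict to expansions of models of $\mathcal T^*$, since interpretations of new symbols extend along embeddings and existential formulas are preserved. Satisfiability of existential formulas in such expansions is decidable. Indeed, Ackermann's reduction replaces each application of a new symbol by a variable or truth value and adds the congruence conditions, after which ($\star$a) applies. In particular, the existence of a witness is semi-decidable, and it depends only on which quantifier-free $\Sigma$-formulas are satisfiable.

**Register systems.** A *register system* has finitely many states. Each state has a tuple of registers, whose length is its *arity*. Each pair of states has an existential formula $\delta_{q,q'}(\bar x,\bar x')$ that defines the steps from configurations $(q,\bar x)$ to configurations $(q',\bar x')$. There are an initial and a final state, both of arity 0. The system *accepts* a structure if it has a run there from the initial to the final state.

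**Lemma 3.** From a DMT and a property one can compute a register system that accepts exactly the structures containing a witness. There is also a converse translation, which is sound on all structures and complete on those with two elements in a chosen sort.

*Proof.* For the first claim, take the product of the DMT with the finite automaton for the property constructed by GMW. For the converse, split disjunctions into separate transitions. Code the states by equality patterns among extra variables of the chosen sort, with "all equal" coding the initial state. The property says that the final pattern eventually holds. ∎

## 3 Model Checking

For $A\subseteq M\models\mathcal T^*$, the *algebraic closure* $\mathrm{acl}(A)$ is the union of the finite sets definable with parameters from $A$.

**Definition 4.** A sort $s$ *influences* a sort $s'$ in $M$ if $a\in\mathrm{acl}(A\cup\{b\})\setminus\mathrm{acl}(A)$ for some finite $A$, some $b$ of sort $s$ and some $a$ of sort $s'$. A key $f$ *feeds* a key $g$ in $M$ if the result sort of $f$ influences an argument sort of $g$. The set $K$ is *acyclic over* $\mathcal T$ if this relation has no cycle, loops included, in any model of $\mathcal T^*$.

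Our main result is the following.

**Theorem 5.**

1. If $\mathcal T$ is locally finite, then $\mathrm{Ver}(\mathcal T,K)$ is decidable if and only if $K$ is acyclic over $\mathcal T$. The algorithm is uniform in the decision procedure of ($\star$a).
2. If $\mathcal T$ is not locally finite and the functions of $\Sigma$ are at most unary, then $\mathrm{Ver}(\mathcal T,K)$ is undecidable for every $K$.

**Abstraction.** Let $\mathcal T$ be locally finite. For a tuple of variables, we can search for a finite set of terms that is provably closed under the functions of $\Sigma$, and then list the satisfiable truth assignments to the atoms over these terms. By QE, this computes the finitely many complete types of $\mathcal T^*$ in these variables, each as a quantifier-free formula.

We do not assume that algebraic closure is computable, so we approximate it. For finite $A$ and $N\ge1$, let $\mathrm{acl}_N(A)$ consist of the elements whose type over $A$ has at most $N$ realisations. Which types qualify can be computed from the type of $A$, by inspecting types with $N+1$ further variables. Put $\mathrm{acl}_\infty=\mathrm{acl}$. As there are finitely many types, for each $n$ we have $\mathrm{acl}_N(A)=\mathrm{acl}(A)$ for all large $N$, in all models and for all $|A|\le n$.

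In an expansion, let $K(A)$ be the set of values of keys on tuples from $A$. Define
$$A_0=\mathrm{acl}_N(A),\qquad A_{t+1}=\mathrm{acl}_N(A_t\cup K(A_t)),\qquad \mathrm{cl}_N(A)=A_{|K|}.$$

**Lemma 6.** If $K$ is acyclic over $\mathcal T$, then $\mathrm{cl}_\infty(A)$ is algebraically closed and closed under keys. For sets $A$ of bounded size, it equals $\mathrm{cl}_N(A)$ for all large $N$, uniformly in the expansion.

*Proof.* Take $N=\infty$ and $a\in A_{t+1}\setminus A_t$. We claim that there are keys $f_0,\dots,f_t$, each feeding the next, such that the result sort of $f_t$ influences the sort of $a$.

Add the elements of $K(A_t)$ to $A_t$ one at a time, and let $b=f_t(\bar c)$ be the one whose addition first makes $a$ algebraic. Then the sort of $b$ influences that of $a$, and $b\notin A_t$. If $t>0$, some entry of $\bar c$ therefore lies in $A_t\setminus A_{t-1}$, and induction applies to it. This proves the claim.

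For $t=|K|$ the claim would give a cycle, so $A_{|K|+1}=A_{|K|}$. The last assertion holds because all intermediate sets have bounded size. ∎

Fix a register system $\mathcal A$, and treat database constants as registers that are guessed once and then kept. For finite $N$, an *$N$-description* of a tuple $\bar x$ is a formula $\exists\bar y\,(\tau\wedge\eta)$ in which:

- $\bar y$ enumerates $\mathrm{cl}_N(\bar x)$;
- $\tau$ is the $\Sigma$-type of $\bar x\bar y$;
- $\eta$ fixes the truth values of all atoms $P(\bar y')$ and $f(\bar y')=y$ over $\bar y$, for the database relations $P$ and the keys $f$.

The length of $\bar y$ is computably bounded. Whether $\bar y$ enumerates $\mathrm{cl}_N(\bar x)$ can be decided from $\tau$ and $\eta$, by computing $A_0,A_1,\dots$ in turn. Hence the finite list of $N$-descriptions is computable.

Let $G_N$ be the graph whose nodes are pairs $(q,D)$ of a state and an $N$-description of its registers. It has an edge $(q,D)\to(q',D')$ if $D(\bar x)\wedge\delta_{q,q'}(\bar x,\bar x')\wedge D'(\bar x')$ is satisfiable. An *accepting path* leads from a node with the initial state to one with the final state. Every accepting run gives such a path, for every $N$.

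**Lemma 7.** If $K$ is acyclic over $\mathcal T$ and $N$ is large enough, every accepting path of $G_N$ gives an accepting run.

*Proof.* Choose $N$ by Lem. 6. We realise the path edge by edge. Suppose a prefix is realised in $M_1$ and ends in a tuple satisfying $D$, and the next edge is realised in $M_2$. The witnesses for $D$ in the two structures have the same type and the same tables. They are algebraically closed and closed under keys. Identify them as one set $C$.

We use disjoint elementary amalgamation (Hodges 1993, Sec. 6.4): two structures in which an algebraically closed set $C$ has the same type embed elementarily over $C$ into a third, with images that meet exactly in $C$. Apply it to the $\Sigma$-reducts. Interpret the keys and relations as in $M_i$ on tuples from $M_i$, and arbitrarily on all other tuples. The two prescriptions agree on $C$. Existential formulas are preserved, so the prefix is extended by the required step and ends in a tuple satisfying $D'$. ∎

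**Undecidability.** Let $u,u'$ range over a finite disjoint union of copies of sorts. A system can hold such a value using one register per sort and a tag in its state. A *stepper* is an existential formula $\theta(\bar p,u,u')$ with two properties:

- In every model under consideration, each $\bar p,u$ has at most one $u'$.
- For every $n$, some model has parameters $\bar p$ and distinct $u_0,\dots,u_n$ with $\theta(\bar p,u_i,u_{i+1})$ for all $i<n$.

**Lemma 8.** If a stepper exists, verification is undecidable.

*Proof.* We simulate a two-counter machine. The system guesses $\bar p$ and $u_0$, which determine a $\theta$-path $u_0,u_1,\dots$. A counter with value $n$ holds $u_n$, with the invariant that $u_0,\dots,u_n$ are distinct.

A zero test compares the counter with $u_0$. To increment, compute the successor $v$ and walk a scratch register from $u_0$ to the counter, checking that it never equals $v$. To decrement, walk from $u_0$ to the first point whose successor is the counter.

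Every accepting run simulates a halting computation. Conversely, a halting computation is simulated on any sufficiently long path of distinct points. Now apply Lem. 3. ∎

*Proof (of Thm. 5).* (1) Suppose $K$ is acyclic. Search in parallel for a witness and for an $N$ such that $G_N$ has no accepting path. Both outcomes are conclusive, and by Lem. 7 one of them occurs.

Now suppose that distinct keys $f_1,\dots,f_n$ form a cycle in $M$, with indices taken modulo $n$. Let $A_j,b_j,a_j$ witness that $f_j$ feeds $f_{j+1}$, and designate an argument position of $f_{j+1}$ with the sort of $a_j$. Let $\tau_j(\bar p_j,y,z)$ be the type of $(A_j,b_j,a_j)$. There is a finite $r_j$ such that, in any model of $\mathcal T^*$, each $\bar p_j,y$ has either no solution $z$ or exactly $r_j$ solutions.

Take new binary relations $P_j$. From $x$ with tag $j$, the stepper computes $y=f_j(\dots,x,\dots)$, with $x$ in the designated position and parameters elsewhere. It moves to $z$ with tag $j+1$ if $z$ is the only solution of $\tau_j(\bar p_j,y,z)$ that satisfies $P_j(y,z)$. This condition is existential, since the $r_j$ distinct solutions can be guessed. It determines $z$.

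Since $a_j\notin\mathrm{acl}(A_j)$, infinitely many $z\in M$ satisfy $\exists y\,\tau_j(A_j,y,z)$. We can therefore extend any finite path as follows. Choose such a $z$ that is new and is not a solution for any $y$ used earlier with tag $j$. Choose a corresponding $y$, which is then also new for this tag. Set $f_j(\dots,x,\dots)=y$, and make $z$ the only element with $P_j(y,z)$. These choices never conflict, so Lem. 8 applies.

(2) As the functions are unary, arbitrarily many elements can be reached from a single element by applying them. The out-degree is bounded, so there are arbitrarily long simple paths. Take a new unary relation $P_f$ for each unary function $f$. Let $\theta(x,x')$ say that for some $f$, the only one of these relations holding at $x$ is $P_f$, and $x'=f(x)$. Marking the simple paths shows that $\theta$ is a stepper. ∎

## 4 Decidability Criteria

**I. Acyclic signature.** The *sort graph* has an edge from each argument sort of a key to its result sort. We allow uninterpreted sorts, and the sorts $\mathit{rat}$ and $\mathit{int}$ with their order and numerals.

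**Corollary 9.** For keys of arbitrary arities over these sorts, verification is decidable if and only if the sort graph is acyclic.

*Proof.* An instance mentions finitely many numerals. Let the integer ones lie in $[m,m']$. Replace $\mathbb Z$ by the ordered sum $\mathbb Q+\{m,\dots,m'\}+\mathbb Q$, and name all the middle points. The two structures have the same finite substructures, so the answer does not change.

The new structure, the rationals with finitely many constants, and infinite pure sets together have a locally finite theory with QE. Here $\mathrm{acl}(A)$ consists of $A$ and the constants, so each sort influences exactly itself. Apply Thm. 5(1), using its uniformity. ∎

This covers Ex. 1 and contains criteria I and II of GMW. Ground facts about the initial database can be added to the property.

**II. Linear arithmetic.** Let $\mathcal L$ be a finite set of linear polynomials over $\mathbb Q$. In the setting of Cor. 9, also allow the guards $p(t_1,\dots,t_n)\odot0$, where $p\in\mathcal L$, the $t_i$ are terms of sort $\mathit{rat}$, and ${\odot}\in\{=,\ne,<,\le\}$.

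**Corollary 10.** Verification is decidable if and only if the sort graph is acyclic and there is a $c\in\mathbb Q$ such that every $p\in\mathcal L$ with at least two variables is a scalar multiple of $x-y$ or of $x+y-c$.

*Proof.* Suppose the conditions hold. All guards can be expressed with $<$, constants including $c/2$, and the involution $\iota(x)=c-x$. This structure is locally finite. It has QE, because an atom that mentions $\iota(y)$ can be rewritten as a comparison of $y$ with a term not containing $y$, or as a truth value. Each sort again influences exactly itself, so Thm. 5(1) applies.

A cyclic sort graph is covered by Cor. 9, so suppose that the condition on $\mathcal L$ fails. If $p$ has at least two variables, then $p=0$ defines an affine bijection from one variable to another, with the remaining variables as parameters. If there is a third variable, composing one such map with the inverse of another gives a nontrivial translation. So do two distinct reflections. In the remaining case, some map is neither the identity nor a reflection, and it has an infinite orbit. Each case gives a stepper. ∎

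**III. Local finiteness.** For $K=\emptyset$, Thm. 5(1) contains criterion III of GMW and allows arbitrary database relations in addition. For theories with unary functions, which is the setting of that criterion, Thm. 5 gives its converse: *$\mathrm{Ver}(\mathcal T,\emptyset)$ is decidable if and only if $\mathcal T$ is locally finite.*

**IV. Beyond local finiteness.** The proof of Thm. 5(2) uses database relations to mark a path. Without them, a process would have to find long paths by itself, using nondeterminism. This is not always possible.

**Theorem 11.** There is a theory $\mathcal T$ with four unary functions and one constant that satisfies ($\star$) and is not locally finite, such that verification of DMTs over its signature is decidable. Some of these DMTs have no finite data history.

Let $F$ be the free group on $a,b$. We view a set with a right $F$-action, or *$F$-set*, as a labelled graph and as a structure with the functions $a^{\pm1},b^{\pm1}$. It is *open* if it is nonempty and all its orbits are infinite.

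An accepting run on an $F$-set has a finite *support* $S$, which contains the paths that evaluate all terms in the run, including those of existential witnesses. The run persists in every $F$-set that retains $S$ and the edges within $S$. In particular, it persists in a finite $F$-set: extend the partial actions of $a$ and $b$ on $S$ to permutations.

**Definition 12.** A *gadget* $\Gamma=(Y,c)$ consists of a finite nonempty $F$-set $Y$ and a map $c\colon Y\times F\to F$ with $c(y,uv)=c(y,u)\,c(yu,v)$, such that $c(y,\mathrm{Stab}(y))$ has finite index in $F$ for every $y$. For an $F$-set $H$, let $\Gamma(H)=Y\times H$ with the action $(y,h)w=(yw,\,h\,c(y,w))$.

Gadgets are closed under composition. They preserve disjoint unions, finiteness and openness. For a finite nonempty $F$-set $D$, the operation $H\mapsto\Gamma(H)\times D$ is again a gadget, written $\Gamma\times D$. Given a register system $\mathcal A$, keeping the $Y$-components in the state gives a system $\Gamma^*\mathcal A$ with the same maximal arity that accepts $H$ exactly when $\mathcal A$ accepts $\Gamma(H)$.

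**Proposition 13.** There is an algorithm that, given a register system $\mathcal A$ over $F$-sets, either correctly reports that $\mathcal A$ accepts an open $F$-set, or returns a gadget $\Gamma$ such that $\mathcal A$ accepts no $F$-set $\Gamma(H)$.

The proof is in the appendix.

*Proof (of Thm. 11).* Enumerate all pairs of a DMT and a property. We compute finite $F$-sets $W_0\subseteq W_1\subseteq\cdots$ and gadgets $\Gamma_0,\Gamma_1,\dots$. The set $W_0$ is one fixed point, which interprets the constant, and $\Gamma_0$ is the identity.

At stage $j$, construct a system that accepts $H$ exactly when instance $j$ has a witness in $W_{j-1}\sqcup\Gamma_{j-1}(H)$. It keeps elements of $W_{j-1}$ in its state. Apply Prop. 13.

- If the system accepts an open $F$-set, it also accepts a finite one. Find such an $H_j$ by search, put $\Gamma_j=\Gamma_{j-1}$, and answer *yes*.
- If a gadget $\Gamma$ is returned, put $H_j=\emptyset$ and $\Gamma_j=\Gamma_{j-1}\circ\Gamma$, and answer *no*.

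Next find a finite $O_j$ such that $\Gamma_j(O_j)$ has an orbit with more than $j$ points. Since $\Gamma_j(F)$ is open, a finite completion of a large ball of $F$ will do. Put
$$W_j=W_{j-1}\sqcup\Gamma_{j-1}(H_j)\sqcup\Gamma_j(O_j).$$

Let $\mathcal T$ be the complete theory of $W=\bigcup_jW_j$. The existence of a witness with a given sequence of transitions is an existential sentence. So a $\mathcal T$-witness exists if and only if there is one in $W$, and hence in some $W_{j'}$. The answer *yes* is clearly correct. The answer *no* is correct because every $W_{j'}$ with $j'\ge j$ has the form $W_{j-1}\sqcup\Gamma_j(H)$. Thus verification is decidable, and ($\star$a) is a special case.

By Gaifman's theorem (1982), each formula is a Boolean combination of sentences and of formulas whose quantifiers range over fixed-radius balls around the free variables and the constant. The sentences are decided by $\mathcal T$, and the balls are enumerated by terms. So $\mathcal T$ has QE.

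The orbits are unbounded, so $\mathcal T$ is not locally finite. Consider a DMT that can write an arbitrary common value to $x$ and $y$, and can move $x$ along the generators. Its history constraints include $x=yw$ for every $w\in F$, and infinitely many of these are inequivalent. ∎

A *nondeterministic jumping automaton* has a finite control and finitely many pebbles, initially placed on vertices $s$ and $t$. It can move pebbles along labelled edges, make them jump to each other, and test them for equality. Hofmann and Ramyaa (2013) ask whether such an automaton can recognise non-connectivity.

**Corollary 14.** No such automaton accepts exactly the finite $F$-sets in which $s$ and $t$ are not connected.

*Proof.* Suppose one does, and let $\mathcal A$ guess $s,t$ and simulate it. If $H$ consists of two fixed points, then $\mathcal A$ accepts $\Gamma(H)$ for every gadget $\Gamma$. By Prop. 13, it accepts an open $F$-set.

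Keep a support $S$ of the run, and attach trees at all missing edges. By openness, each component of $S$ receives a tree. If $s$ and $t$ lie in different orbits, join these by exchanging the endpoints of two $a$-edges in the trees, one directed towards $S$ and one away from it. Add a path from $s$ to $t$ to $S$, pass to a finite completion, and keep the orbit of $s$. The automaton accepts this connected graph, a contradiction. ∎

## 5 Conclusion

For datatypes with unary functions, verification over a read-only database is decidable exactly when the datatype is locally finite and the keys are acyclic over it. For locally finite datatypes, the condition on keys is exact in all arities. Without database relations, local finiteness is sufficient but not necessary.

We have not settled whether Thm. 5(2) holds for datatypes with functions of higher arity. Lem. 8 covers the usual examples, such as full linear arithmetic and lists, but we know no general construction of a stepper. We also give no complexity bounds. Criterion IV of GMW restricts the process rather than the data, and is independent of our classification.

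## References

- Bojańczyk, M.; Segoufin, L.; Toruńczyk, S. 2013. Verification of database-driven systems via amalgamation. *PODS*.
- Calvanese, D.; Ghilardi, S.; Gianola, A.; Montali, M.; Rivkin, A. 2020. SMT-based verification of data-aware processes: a model-theoretic approach. *Math. Struct. Comput. Sci.* 30.
- Cook, S.; Rackoff, C. 1980. Space lower bounds for maze threadability on restricted machines. *SIAM J. Comput.* 9.
- Gaifman, H. 1982. On local and non-local properties. *Proc. Herbrand Symposium*.
- Geatti, L.; Gianola, A.; Gigante, N.; Winkler, S. 2023. Decidable fragments of LTL$_f$ modulo theories. *ECAI*. arXiv:2307.16840.
- Gianola, A.; Montali, M.; Winkler, S. 2024. Linear-time verification of data-aware processes modulo theories via covers and automata. *AAAI*. arXiv:2310.12180.
- Gianola, A.; Montali, M.; Winkler, S. 2026. Monitoring data-aware temporal properties. arXiv:2605.14666.
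- Hodges, W. 1993. *Model Theory*. Cambridge University Press.
- Hofmann, M.; Ramyaa, R. 2013. Power of nondeterministic JAGs on Cayley graphs. arXiv:1310.8317.
- Mathur, U.; Madhusudan, P.; Viswanathan, M. 2019. Decidable verification of uninterpreted programs. *POPL*.
- Neumann, P. M. 1976. The structure of finitary permutation groups. *Arch. Math.* 27.
- Olshanskii, A. Yu. 2015. On pairs of finitely generated subgroups in free groups. *Proc. AMS* 143. arXiv:1308.3192.
- Olshanskii, A. Yu.; Osin, D. 2008. Large groups and their periodic quotients. *Proc. AMS* 136.
- Rollik, H.-A. 1980. Automaten in planaren Graphen. *Acta Inform.* 13.
- Segoufin, L.; Toruńczyk, S. 2011. Automata based verification over linearly ordered data domains. *STACS*.
- Stallings, J. 1983. Topology of finite graphs. *Invent. Math.* 71.
- Winkler, P. 1975. Model-completeness and Skolem expansions. In *Model Theory and Algebra*, LNM 498.

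## Appendix: Proof of Proposition 13

The proof removes one register at a time. While the register values are far apart, a suitable gadget makes each of them either confined or free to travel. We replace travel by a single jump, and show that every such jump can be realised in a modified $F$-set.

Write $d$ for graph distance. An $F$-set has *girth* $>g$ if $xw\ne x$ whenever $1\le|w|\le g$. By residual finiteness, there are finite $F$-sets $D$ of arbitrarily large girth, and every $Z\times D$ has at least the girth of $D$. A tuple is *$R$-spread* if its entries have pairwise distances $>R$. A *$k$-system* has all arities at most $k$.

We say that $\mathcal A$ *reduces* to $\mathcal A'$ via $\Gamma$ if the following hold.

- **(R1)** If $\mathcal A$ accepts $\Gamma(H)$, then $\mathcal A'$ accepts $H$.
- **(R2)** If $\mathcal A'$ accepts an open $F$-set, then so does $\mathcal A$.

Reductions compose. All constructions below are effective. In particular, it is decidable whether a finitely generated subgroup of $F$ has finite index (Stallings 1983).

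### A.1 Confining subgroups

Olshanskii (2015, Thm. 1.1) proved that if $A,B\le F$ are finitely generated and of infinite index, then $\langle A,B'\rangle$ has infinite index for some finite-index $B'\le B$. By iteration, finitely many such subgroups have finite-index subgroups that together generate a subgroup of infinite index. These can be found by search.

**Lemma 15.** Given finitely many finitely generated subgroups $L\le F$ of infinite index, there is a gadget with $c(y,w)=1$ for each of these $L$, each $y$, and each $w\in L\cap\mathrm{Stab}(y)$.

*Proof.* Represent each $L$ by a wedge of cycles that spell its generators, and let $\Delta$ be the disjoint union of these graphs. The labels of the closed paths at a vertex $v$ form a conjugate $L_v$ of one of the given subgroups. Choose a subgroup $J$ of infinite index that contains a finite-index subgroup of every $L_v$.

Let $z$ be the base point of the infinite $F$-set $J\backslash F$. Form the product graph $\Delta\times(J\backslash F)$, whose edges are pairs of equally labelled edges. The component of each $(v,z)$ is finite, because the $L_v$-orbit of $z$ is finite. Let $E$ be the finite set of second coordinates in these components.

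Choose $z'\notin E$ and a finite connected set $Y_0\subseteq J\backslash F$ containing $E$, $za$, $z'$ and $z'b$. Extend the partial actions on $Y_0$ to permutations. The components just considered are unchanged. Let $e_a$ be the $a$-edge leaving $z$, and $e_b$ the $b$-edge leaving $z'$. Then no component of $\Delta\times Y_0$ has edges over both $e_a$ and $e_b$. Deleting these two edges leaves $Y_0$ connected, since each lies on a cycle of its own letter.

Let $G=\langle s,t\mid s^3,t^3\rangle$. Mark $e_a$ with $s$, $e_b$ with $t$, and all other edges with $1$. Let $c_0(y,w)\in G$ be the product of the marks along the path spelling $w$ from $y$, inverting the marks of edges crossed backwards. Then $c_0(y,\mathrm{Stab}(y))=G$. If $w\in L\cap\mathrm{Stab}(y)$, then $w$ is the label of a closed path in $\Delta\times Y_0$, so $c_0(y,w)\in\langle s\rangle\cup\langle t\rangle$.

Let $\pi\colon G\to\mathbb Z/3$ send $s$ and $t$ to $1$. Its kernel meets all conjugates of $\langle s\rangle$ and $\langle t\rangle$ trivially, so it is free. It has Euler characteristic $-1$, hence rank 2, and we identify it with $F$. On $Y=Y_0\times\mathbb Z/3$, put
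$$(y,r)w=(yw,r'),\qquad c((y,r),w)=s^r c_0(y,w)s^{-r'},\qquad\text{where } r'=r+\pi c_0(y,w).$$
Each stabiliser maps onto $\ker\pi$. If $w\in L$ fixes $(y,r)$, then $c_0(y,w)$ lies in $(\langle s\rangle\cup\langle t\rangle)\cap\ker\pi=\{1\}$. ∎

### A.2 Skeletons

**Lemma 16.** From a system $\mathcal A$ one can compute a number $g$ and a quantifier-free system $\mathcal A^\circ$ with the same states such that, on $F$-sets of girth $>g$, every step of $\mathcal A$ is a step of $\mathcal A^\circ$. The converse holds on infinite $F$-sets of girth $>g$.

*Proof.* Let $\phi$ be quantifier-free, with atoms $vw=v'$ where $|w|\le r$. Replace $\exists z\,\phi$ by the disjunction of all $\phi[vw/z]$, for the other variables $v$ and all $|w|\le r$, together with a formula $\phi^\infty$. In $\phi^\infty$, atoms that link $z$ to another variable are false, and $zw=z$ is true only for $w=1$. In girth $>r$, the replacement is implied by $\exists z\,\phi$. It is equivalent to it if the set is also infinite. Iterate over all quantifiers. ∎

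Hence $\mathcal A$ reduces to $\Gamma^*\mathcal A^\circ$ via any gadget $\Gamma$ whose values have girth $>g$.

In a $k$-system with $k\ge1$, call a configuration *$R$-spread* if it has arity $k$ and its tuple is $R$-spread.

**Definition 17.** A *skeleton* is a number $R$ together with a finite directed multigraph $\Omega$ on the states of arity $k$, with edge labels in $(F\cup\{*\})^k$. A pair $(q,\bar x),(q',\bar x')$ *follows* an edge $q\to q'$ with label $\bar w$ if $x_i'=x_iw_i$ whenever $w_i\ne*$. We require two conditions.

- **(S1)** Every accepted $F$-set has an accepting run in which any two consecutive $R$-spread configurations follow an edge.
- **(S2)** Two $R$-spread configurations that follow an edge form a step, provided that $d(x_i,x_j')>R$ whenever $w_i=w_j=*$.

Let $C$ be a strongly connected component of $\Omega$. A coordinate $i$ is *reset* in $C$ if some edge of $C$ has $*$ at $i$. Otherwise, the $i$-th labels $\gamma_i$ of the directed loops $\gamma$ at a vertex $q\in C$ generate a subgroup $L_{q,i}$. The directed loops generate $\pi_1(C,q)$, so this subgroup is finitely generated, and it is independent of $q$ up to conjugacy. The coordinate is *rigid* if $L_{q,i}=1$, and *mobile* if $L_{q,i}$ has finite index. The skeleton is *clean* if in every component each coordinate is reset, rigid or mobile.

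**Lemma 18.** Every $k$-system reduces to a $k$-system that has a clean skeleton valid on all $F$-sets.

*Proof.* Take $\mathcal A^\circ$ from Lem. 16, let $r$ bound the lengths of its words, and put $R=2r$. Replace each state of arity $k$ by $k!$ copies, one for each ordering of its registers.

Work in girth $>2r$. For $R$-spread tuples $\bar x,\bar x'$, the relation $d(x_i,x_j')\le r$ is a partial matching, and each matched pair is joined by a unique word of length at most $r$. The matching and these words determine all atoms. By choosing the copies of the states along a run, we can make each matching a partial identity. Let the edges of $\Omega$ be those patterns of this kind that make $\delta_{q,q'}$ true, with $*$ at the unmatched coordinates. This gives (S1), and the triangle inequality gives (S2).

Apply Lem. 15 to all $L_{q,i}$ of infinite index. Multiply the resulting gadget by a finite $F$-set of girth $>\max(g,2r)$, and call the result $\Gamma=(Y,c)$. It still satisfies the conclusion of Lem. 15.

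Lift $\Omega$ to $\Gamma^*\mathcal A^\circ$. A label $w_i\ne*$ takes $y_i$ to $y_iw_i$ and becomes $c(y_i,w_i)$. A label $*$ allows any new $y_i$ and remains $*$. Multiply $R$ by a bound $\kappa\ge1$ on all $|c(y,a^{\pm1})|$ and $|c(y,b^{\pm1})|$. Distance at most $R$ in $\Gamma(H)$ implies distance at most $\kappa R$ in $H$, so this is a skeleton for all $H$.

To see that it is clean, consider a vertex $(q,\bar y)$ over a component $C$, and let $I$ be the set of coordinates not reset in $C$. If $i\in I$ and $L_{q,i}$ has infinite index, then $i$ is now rigid.

For the other cases, note that $C\times Y^I$ is a finite cover of $C$, so its components are strongly connected. Its directed loops at $(q,\bar y_I)$ therefore generate a finite-index subgroup of $\pi_1(C,q)$. Let $\rho$ be such a loop that passes over every edge of $C$. For every such loop $\gamma$, both $\rho$ and $\gamma\rho$ lift to loops at $(q,\bar y)$, because the last resets can be chosen to restore the components outside $I$. So the coordinates outside $I$ are still reset. For $i\in I$, the new loop group contains $c(y_i,L')$ for a finite-index subgroup $L'$ of $L_{q,i}\cap\mathrm{Stab}(y_i)$. If $L_{q,i}$ has finite index, then $i$ is mobile by Def. 12. ∎

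### A.3 Jumps

Fix a $k$-system $\mathcal A$ with a clean skeleton $(R,\Omega)$, and call its register values *pebbles*. In each component $C$, choose a base vertex $q_C$. Until further notice, we ignore the reset coordinates. We make the following choices for each component that has a mobile coordinate.

**Loops.** Choose directed loops $\lambda_1,\dots,\lambda_h$ that generate $\pi_1(C,q_C)$. Also choose directed loops $\alpha,\beta$ such that $\alpha_i$ and $\beta_i$ do not commute for any mobile $i$.

Such loops exist. Embed $F$ in $\mathrm{SL}_2(\mathbb C)$. The label tuples of directed loops form a monoid $M$, whose Zariski closure is an algebraic group. Its identity component $G^0$ contains a finite-index subgroup of $\langle M\rangle$, and so has a nonabelian projection on each mobile coordinate. Commuting at such a coordinate is therefore a proper closed condition on the irreducible variety $G^0\times G^0$. Finitely many such conditions cannot cover the dense subset $(M\cap G^0)^2$.

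**The gadget.** Apply Lem. 15 to the cyclic groups generated by the labels of all these loops, in all components. Call the result $\Gamma=(Y,c)$. The $|Y|!$-th powers of these labels act trivially on every $\Gamma(H)$. Replace $\alpha$ and $\beta$ by their $|Y|!$-th powers. Their mobile labels still do not commute.

**Escape words.** For mobile $i$, the infinite reduced words $\alpha_i^t\beta_i^\infty$ with $1\le t\le k(k+1)+1$ are distinct, since the stabiliser of the end $\beta_i^\infty$ is the centraliser of $\beta_i$. Choose $m\ge1$ such that their prefixes of length $m$ are distinct.

Next choose $n$ large. We need the following for each $t$ and each mobile $i$: from the completion of $\alpha^t\beta^n$ onwards, the path that $\alpha^t\beta^n\beta\beta\cdots$ traces in the Cayley tree visits only words of length $>2m+R$ with the corresponding prefix. Let $\Phi$ be the set of the loops $\alpha^t\beta^n$.

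Make the same choices for backward travel, using the reversed graph, inverse labels, and the reversals of $\lambda_j$, $\alpha$ and $\beta$. We use common values of $m$ and $n$ throughout.

**Constants.** Let $\Lambda$ bound the total length of the labels, in any coordinate, along any $\lambda_j$ or any loop in $\Phi$. Put $\ell=R+4\Lambda$, and choose a finite $F$-set $D$ of girth $>2\ell+8\Lambda$. A walk along $\Omega$ is *safe* if all its tuples are $R$-spread. Each of the loops just mentioned, and also $\beta$, is safe from any $(\ell-2\Lambda)$-spread tuple.

**Lemma 19.** Let $\bar x$ be $(\ell-2\Lambda)$-spread in an $F$-set of girth $>2\ell+8\Lambda$. For each mobile $i$, prescribe a shortest path from $x_i$ to each other pebble in its orbit, and two further reduced words, finite or infinite. Then there is a $\gamma\in\Phi$ such that no mobile $\gamma_i$ shares its first $m$ letters with a word prescribed for $i$. Moreover, for every pair $i,j$ that includes a mobile coordinate,
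$$d(x_i\gamma_i,x_j\gamma_j)>\min\{d(x_i,x_j),\ell\}.$$

*Proof.* Each of the at most $k(k+1)$ prescribed words excludes at most one member of $\Phi$, so $\gamma$ exists. The inequality is immediate if $d(x_i,x_j)>\ell+2\Lambda$.

Otherwise, let $u$ be the unique shortest word with $x_j=x_iu$. We have $|u|>2\Lambda\ge2m$. In $\gamma_i^{-1}u\gamma_j$, a rigid factor is trivial, while a mobile factor has length $>2m$ and cancels fewer than $m$ letters of $u$. The reduced length therefore exceeds $|u|$, and it is at most $\ell+4\Lambda$. By the girth condition, it equals the new distance. ∎

For every component $C$ and every $q\in C$, fix a path from $q$ to $q_C$ and a path from $q_C$ to $q$, each passing through all edges of $C$. Let $\Lambda_0$ bound their total label lengths in all coordinates, and put $R'=\ell+2\Lambda_0$.

A *jump* leads from an $R'$-spread configuration $(q,\bar x)$ to an $R'$-spread configuration $(q',\bar x')$ in the same component. It requires that $x_i'=x_iu_i$ for each rigid $i$, where $u_i$ is the common $i$-th label of all paths from $q$ to $q'$ in that component. The other coordinates are unconstrained. Let $\mathcal A^+$ be $\mathcal A$ with all jumps added.

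**Lemma 20.** If $\mathcal A^+$ accepts $X=\Gamma(H)\times D$ for an open $H$, then $\mathcal A$ accepts an open $F$-set.

*Proof.* Fix an accepting run. Let $S\subseteq X$ be finite, containing a support of its ordinary steps and the balls of radius $\Lambda_0+\Lambda+R$ around all its pebbles. We modify $X$ outside $S$ so that every jump is replaced by a walk that satisfies (S2).

*Step 1: resets.* For a jump from $(q,\bar x)$ to $(q',\bar x')$, follow the fixed path forwards from $q$ to $q_C$, and the fixed path backwards from $q'$ to $q_C$. These will be the initial and the final segment of the walk. Both are safe, and they lead to $\ell$-spread tuples that agree on the rigid coordinates.

A reset coordinate has its first reset in the initial segment and its last reset in the final one. Between any two consecutive resets, place its pebble in a new disjoint copy of the $F$-set $F$. This meets all distance conditions of (S2) that involve it.

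It remains to connect the two tuples at $q_C$, on the rigid and mobile coordinates, by a safe walk. If no coordinate is mobile, they are already equal. Otherwise we extend a forward walk and a backward walk as follows, and then join them. The rigid pebbles stay in $S$ throughout.

*Step 2: leaving $S$.* From an $\ell$-spread tuple, apply any $\lambda_j$. By Lem. 19, at most $2\Lambda$ loops from $\Phi$ safely make the tuple $\ell$-spread again. These loops do not change the $\Gamma(H)$-components of the pebbles. On those components we can therefore perform any product of the $\lambda_j$. Since the $\lambda_j$ act there with finite order, we can perform any element of $\pi_1(C,q_C)$.

On each mobile coordinate, this group acts through a finite-index subgroup of $F$. Its orbits are thus infinite, because $\Gamma(H)$ is open. The separation lemma (Neumann 1976) states that a group whose orbits are all infinite can move any finite set off any other finite set. Apply it to a disjoint union of copies of $\Gamma(H)$, one for each mobile coordinate. We obtain a safe walk to an $\ell$-spread tuple whose mobile pebbles are all at distance $>m$ from $S$.

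*Step 3: choosing distinct ends.* Form $X^\circ$ by keeping the subgraph induced on $S$ and attaching trees at all missing edges. The identity on $S$ extends to an equivariant map $X^\circ\to X$, which does not increase distances. Hence $X^\circ$ is open and has at least the girth of $X$. The walks of Step 2 lift to $X^\circ$ with the same guarantees.

For $v\notin S$, the *branch* with root $v$ consists of the points whose paths to $S$ all pass through $v$. Two branches are either nested or disjoint.

Continue each walk by loops $\gamma\in\Phi$ from Lem. 19, always prescribing the shortest path to $S$ as one of the two further words. The tuples at $q_C$ remain $\ell$-spread. Suppose a mobile pebble is at $y_i$, and let $p_i$ be the prefix of $\gamma_i$ of length $m$. The points $y_iu$, for reduced $u$ beginning with $p_i$, form the branch $B_i$ with root $y_ip_i$. The pebble ends in $B_i$, at distance $>m$ from the root. So its successive branches are nested.

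The branches of different mobile pebbles at the same stage are disjoint. Indeed, $y_j\notin B_i$ by the choice of $\gamma$. If $B_j\subseteq B_i$, then the path $p_j$ from $y_j$ would pass through the root of $B_i$. This would give $d(y_i,y_j)\le2m$, which is impossible.

After at least one such loop, finish the walk with an infinite *tail* that repeats $\beta$, or its reversal in a backward walk. By the choice of $n$, each mobile pebble stays in its last branch, at distance $>R$ from the root, and converges to an end of that branch. Thus the tails are safe.

We can make all these ends distinct, over all jumps and both directions. Treat the walks one after another. For each end already used, perform one loop in which the second further word is the ray to that end, whenever it lies in the pebble's tree. This excludes that end from the pebble's current branch, and hence from all later ones.

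*Step 4: joining.* Consider one jump and a mobile coordinate $i$. Let $y_i$ and $y_i'$ be the starting points of its forward and backward tails. In the Cayley tree, the two-sided repetition of $\beta$ traces a path through $1$ that stays near the axis of $\beta_i$ and converges to its two ends. Fix an edge $e_i$ of this axis. Choose $N_0$, common to all $i$, such that the parts of the path before repetition $-N_0$ and after repetition $N_0$ lie on opposite sides of $e_i$, at distance $>R$ from it. Call the part between them the *window*.

Since all ends are distinct, we can choose pairwise disjoint branches around them, one for each tail. Choose them so deep that each is at distance $>R$ from $S$, from the finite parts of all walks, and from all other tails. For $N>N_0$, put $z_i=y_i\beta_i^N$ and $z_i'=y_i'\beta_i^{-N}$. If $N$ is large, the translates of $e_i$ and of the window by $z_i$ and by $z_i'$ lie in the respective branches, together with their $R$-neighbourhoods.

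Exchange the terminal points of the equally labelled edges $z_ie_i$ and $z_i'e_i$. Do this for all jumps and all mobile coordinates. The result is again an $F$-set. It is open, since each chosen branch contains exactly one modified edge and is infinite on both sides of it.

Now follow the forward walk up to $z_i\beta_i^{-N_0}$, and perform $2N_0$ further repetitions of $\beta$. Each crossing of $e_i$ switches pebble $i$ between its two translates. It therefore arrives at $z_i'\beta_i^{N_0}$, which lies on the backward walk. From there, retrace the backward walk to $\bar x'$.

Outside the window, no pebble comes within distance $R$ of a modified edge, so these parts remain safe. Within the window, the $R$-neighbourhood of each mobile pebble lies in its own two branches, which contain no other pebble. The whole walk is therefore safe, and by (S2) it consists of steps of $\mathcal A$. The ordinary steps of the run persist because $S$ is unchanged. ∎

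### A.4 The induction

*Proof (of Prop. 13).* We reduce a $k$-system with $k\ge1$ to a $(k-1)$-system. By Lem. 18, we may assume that it has a clean skeleton. Construct $\Gamma$, $D$, $R'$ and $\mathcal A^+$ as in A.3.

Take an accepting run as in (S1). A block of consecutive $R'$-spread configurations follows a path in $\Omega$, which visits each component during a single interval. Replace each such interval by one jump. This gives a run of $\mathcal A^+$ whose blocks have at most $2|\Omega|$ configurations, where $|\Omega|$ is the number of vertices.

A configuration that is not $R'$-spread either has arity less than $k$, or satisfies $x_j=x_iu$ for some $i\ne j$ and $|u|\le R'$. In the second case, it is coded by $k-1$ registers, with $(i,j,u)$ kept in the state. Let $\mathcal A'$ be the $(k-1)$-system on these configurations whose steps are the sequences of at most $2|\Omega|+1$ steps of $\mathcal A^+$. Its formulas are existential, and for every $X$,
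$$\mathcal A\text{ accepts }X\ \Longrightarrow\ \mathcal A'\text{ accepts }X\ \Longrightarrow\ \mathcal A^+\text{ accepts }X.$$
Hence $\mathcal A$ reduces to $(\Gamma\times D)^*\mathcal A'$ via $\Gamma\times D$. The first implication gives (R1), and the second, with Lem. 20, gives (R2).

After $k$ rounds and a final application of Lem. 16, we reach a quantifier-free $0$-system, which is simply a finite graph. If its final state is reachable, it accepts every $F$-set, and by (R2) the original system accepts an open one. Otherwise, by (R1), the composite of all gadgets used is the required gadget. ∎
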